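# The wave kinetic approximation for the β-FPUT chain up to time $T_{\rm kin}^{3/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vassilev and Wu justified the first-order wave kinetic approximation for the β-FPUT chain with $\beta=N^{-\gamma}$ up to time $\min(N,T_{\rm kin}^{2/3})$. We extend the range for every $\gamma\in(0,1)$. For $\gamma\le 2/3$ we reach $T_{\rm kin}^{3/4}$, and for $\gamma>2/3$ we pass the time $N$ that sound needs to cross the chain. All ranges are up to a factor $N^{-\epsilon}$. The main tool is a regrouping of the Feynman diagrams that exhibits a cancellation at each vertex separately.

## 1. Introduction

Consider the periodic chain
$$H=\sum_{x\in\mathbb Z/N\mathbb Z}\Big(\tfrac12p_x^2+\tfrac12r_x^2+\tfrac\beta4r_x^4\Big),\qquad r_x=q_{x+1}-q_x .$$
Let $\mathbb T=\mathbb R/\mathbb Z$, let $|k|$ be the distance to $0$ in $\mathbb T$, and let $\Lambda$ be the set of nonzero points of $N^{-1}\mathbb Z/\mathbb Z$. Put $Q_k=N^{-1/2}\sum_x q_xe^{-2\pi ikx}$ and define $P_k$ likewise. The normal modes are
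$$a_k=\frac{\omega(k)^{1/2}Q_k+i\,\omega(k)^{-1/2}P_k}{\sqrt2},\qquad \omega(k)=2|\sin\pi k|,\quad k\in\Lambda .$$
The zero mode decouples, and we set it to zero. The kinetic time is $T_{\rm kin}=1/(4\pi\beta^2)$ and the collision operator is
$$\mathcal K(n)(k)=\frac9{16}\int_{k_1+k_2-k_3=k}\omega\omega_1\omega_2\omega_3\,\delta(\omega_1+\omega_2-\omega_3-\omega)\,(n_1n_2n_3+nn_1n_2-nn_1n_3-nn_2n_3)\,dk_1dk_2 .$$
The last factor vanishes on the trivial resonances. As in [LS, VW], the integral is taken over the nontrivial resonance curve.

### Known results

Vassilev and Wu [VW], following Wu's work on a reduced model [W], proved (1.1) below for
$$t\le N^{-\epsilon}\min(N,N^{4\gamma/3}),$$
for smooth $n$ and Gaussian or random-phase data. To my knowledge this is the best result for the chain.

The exponent $2/3$ in $N^{4\gamma/3}\sim T_{\rm kin}^{2/3}$ is also the best I know for other one-dimensional four-wave models. Vassilev [V] reached $T_{\rm kin}^{5/8}$ for the MMT model. Deng, Ionescu and Pusateri [DIP] propagated randomness up to $T_{\rm kin}^{2/3}$ for water waves, and Lü [L] reached that scale for the quasilinear MMT model. Moreover, [DIP] exhibits diagrams that diverge just beyond $T_{\rm kin}^{2/3}$ and leaves open whether they cancel.

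### The result

Let $n:\mathbb T\to[0,\infty)$ be Lipschitz. Assume that the $a_k(0)$, $k\in\Lambda$, are independent, have rotation-invariant laws, and satisfy
$$\mathbb E|a_k(0)|^2=n(k),\qquad \sup_{N,k}\mathbb E|a_k(0)|^p<\infty\quad\text{for all }p\ge 1 .$$
This includes both kinds of data in [VW]. Put
$$\sigma=N^{-1}\sum_{k\in\Lambda}\omega(k)n(k),\qquad s=(1+3\beta\sigma)^{1/2}.$$

**Theorem.** *Fix $\gamma\in(0,1)$ and $\epsilon>0$, and let $\beta=N^{-\gamma}$. There is $\theta>0$ such that, uniformly for $k\in\Lambda$ and*
$$N^\epsilon\le t\le N^{-\epsilon}\min\big(N^{3\gamma/2},\,N^{1/2+3\gamma/4}\big),$$
*we have*
$$\mathbb E|a_k(t)|^2=n(k)+\frac t{T_{\rm kin}}\mathcal K(n)(k)+O\Big(N^{-\theta}\frac t{T_{\rm kin}}\Big),\tag{1.1}$$
$$\mathbb E\,a_k(t)a_{-k}(t)=\tfrac34\beta\sigma\big(n(k)+n(-k)\big)\big(e^{-2is\omega(k)t}-1\big)+O\Big(N^{-\theta}\frac t{T_{\rm kin}}\Big).\tag{1.2}$$

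The time ranges compare as follows.

| Scaling law | [VW] | This paper |
|---|---|---|
| $0<\gamma\le2/3$ | $T_{\rm kin}^{2/3}$ | $T_{\rm kin}^{3/4}$ |
| $2/3<\gamma<1$ | $\min(N,T_{\rm kin}^{2/3})$ | $N^{1/2+3\gamma/4}\gg N$ |

The explicit term in (1.2) does not appear in [VW]. It can be absorbed in the error when $t\ge N^\epsilon/\beta$, but in general it cannot be omitted when $t\ll1/\beta$. The theorem does not reach $T_{\rm kin}$, and I do not claim that $3/4$ is optimal.

### Method

We expand in Poisson brackets and add all terms that have the same time-ordered graph. This sum factors over the vertices, and certain factors are small (Lemma 2). The cancellation extends that of irregular chains, due to Deng and Hani [DH1].

We then split vertices with small momentum transfer, an idea from [DH2, DIP]. A count at each scale shows that every remaining loss uses at least three vertices. Symplecticity controls the remainder without further diagram estimates. Convexity of the resonance curve handles times beyond $N$.

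**Notation.** Constants may depend on $\gamma,\epsilon,n$, the moment bounds and the order of expansion. We write $X\lessapprox Y$ for $X\le C(\log N)^CY$, and take $N$ large. We call the final time $T$ and set
$$W=\min(T,N),\qquad \kappa=\beta TW^{-1/2},\qquad \rho=\beta TW^{-1/3}.$$
Checking the cases $T\le N$ and $T>N$ separately gives
$$T\le N^{5/4},\qquad \beta\le W^{-1/2},\qquad \kappa\le\rho\le N^{-\epsilon/2},\qquad \frac TW\max(\kappa,\rho^3)\le N^{-\epsilon/2}.\tag{1.3}$$

## 2. The expansion

### Renormalization

For $0<k<1$ put $c_k=ie^{i\pi k}a_k$. Then $|c_k|=|a_k|$ and $c_kc_{-k}=a_ka_{-k}$. Make the canonical change of variables
$$b_k=s_+c_k+s_-\bar c_{-k},\qquad s_\pm=\tfrac12(s^{1/2}\pm s^{-1/2}).$$
Here $s_-=O(\beta)$ and $s_+=1+O(\beta^2)$. The Hamiltonian becomes
$$H=\sum_ks\omega(k)|b_k|^2+\frac\beta4\sum_x(r_x^4-6\sigma r_x^2).$$

Let $w_k^+=e^{is\omega(k)t}b_k$ and $w_k^-=\overline{w_{-k}^+}$. The nonzero brackets are $\{w_k^\zeta,w_{-k}^{-\zeta}\}=-i\zeta$. The variables $w$ evolve under the Hamiltonian $\beta V(t)$, where
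$$V(t)=\frac14\sum_x(r_x^4-6\sigma r_x^2),\qquad r_x=(2sN)^{-1/2}\sum_{k,\zeta}\omega(k)^{1/2}e^{2\pi ikx-i\zeta s\omega(k)t}w_k^\zeta .$$
At time zero,
$$\mathbb E\,w_k^\zeta w_{-k}^{\zeta'}=n(\zeta k)\mathbf 1_{\zeta'=-\zeta}+O(\beta).\tag{2.1}$$
Initial cumulants of any fixed order are bounded. By independence and rotation invariance, a cumulant vanishes unless half of its momenta equal some $\xi$ and the other half equal $-\xi$.

For a polynomial $F(w)$ define
$$F^{(m)}(t)=\int_{t>t_1>\dots>t_m>0}\{\cdots\{F,V(t_1)\},\dots,V(t_m)\}\,dt_1\cdots dt_m,$$
evaluated at $w(0)$. This is the coefficient of $\lambda^m$ in the evolution of $F$ under $\lambda V$, with $s$ and $\sigma$ held fixed.

**Proposition 1.** *Let $F=w_k^\zeta w_{-k}^{\zeta'}$. Uniformly in $k\in\Lambda$ and $0\le t\le T$,*
$$\beta^m|\mathbb EF^{(m)}(t)|\lessapprox\kappa^mW^{\frac12\lfloor(m-2)/3\rfloor}\qquad(m\ge2),\tag{I}$$
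$$\beta^{2j}\,\mathbb E|(w_k^+)^{(j)}(t)|^2\lessapprox\rho^{2j}\qquad(j\ge1).\tag{II}$$

### Diagrams

Each factor $V(t_v)$ is a *vertex* $v$ with four numbered legs. The two observed variables are the legs of an additional node, the *root*.

In (I), the $m$ vertices and both root legs form one *family*. In (II) we expand $\mathbb E\,(w_k^+)^{(j)}(w_{-k}^-)^{(j)}$. There are then two families, each with one root leg and $j$ vertices, and we put $m=2j$. Each family is ordered by time, with its root legs latest.

A *diagram* is a partition of all legs into blocks of even size. Blocks of size two are *edges*, and larger blocks are *knots*. An edge joining two legs of the same vertex is a *tadpole*.

A leg $\ell$ of a vertex is *up* if an edge joins it to a strictly later leg $\ell^*$ of the same family. All other legs, including the root legs, are *down*. Let $U(v)$ be the set of up legs of $v$.

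A *labelling* gives each leg a momentum $k_\ell\in\Lambda$ and a sign $\zeta_\ell$. The root labels are prescribed. Momenta sum to zero at each vertex. In each block, half of them equal some $\xi$ and half equal $-\xi$. Put
$$\Omega_v=\sum_{\ell\in v}\zeta_\ell\omega(k_\ell),\qquad I=\int\prod_ve^{-ist_v\Omega_v}\,dt_v,$$
where the times lie in $[0,t]$ and are ordered within each family.

Each of the expectations in Proposition 1, without its power of $\beta$, is the sum over diagrams of
$$(16s^2N)^{-m}\sum_{\text{labellings}}\ \Big(\prod_{\ell\notin{\rm root}}\omega(k_\ell)^{1/2}\Big)\ \mathcal C\ I\ \prod_vS_v,\tag{2.2}$$
where
$$S_v=\sum_{\ell\in U(v)}\{w_{\ell^*},w_\ell\}\prod_{\ell'\in U(v)\setminus\{\ell\}}\mathbb E\,w_{\ell'^*}w_{\ell'} .$$
The factor $\mathcal C$ is the product of the cumulants of the blocks with no up leg, except that a tadpole carries
$$\mathbb E\,w_\xi^\zeta w_{-\xi}^{\zeta'}-s\,n(\zeta\xi)\mathbf 1_{\zeta'=-\zeta}=O(\beta).\tag{2.3}$$

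To verify (2.2), apply the Leibniz rule. At each vertex, one leg is bracketed with an unused later leg of its family. The moment–cumulant formula then partitions the remaining legs. For a fixed diagram, the bracketed leg of $v$ can be any element of $U(v)$, independently for different $v$. Summing over these choices gives $\prod_v S_v$. The term $-6\sigma r_x^2$ replaces one of the six pairs of legs by $-\sigma$, which gives (2.3).

Only diagrams in which every vertex has an up leg contribute. Such diagrams are connected.

## 3. Three lemmas

Call a pair of legs *slow* if their signs are opposite and *fast* if their signs agree. Its *gap* is the sum of its two momenta.

**Lemma 2 (cancellation).** *If $U(v)$ consists of one slow pair, or of two slow pairs, with gap $\pm h$, then $|S_v|\lesssim|h|+\beta$.*

*Proof.* Put $n_\ell=n(\zeta_\ell k_\ell)$. By (2.1), up to $O(\beta)$ the factor $S_v$ is either zero or
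$$i\sum_{\ell\in U(v)}\zeta_\ell\prod_{\ell'\in U(v)\setminus\{\ell\}}n_{\ell'}.$$
For a slow pair $\{1,2\}$ we have $|\zeta_1k_1-\zeta_2k_2|=|h|$, so $\zeta_1n_2+\zeta_2n_1=O(|h|)$. For two pairs the sum is $(\zeta_1n_2+\zeta_2n_1)n_3n_4+(\zeta_3n_4+\zeta_4n_3)n_1n_2$. ∎

**Lemma 3 (counting).** *Uniformly in $h\in\Lambda\cup\{0\}$, $\alpha\in\mathbb R$, the signs, and $1/N\le\delta\le1$,*

- (a) $N^{-1}\sum_\xi\omega(\xi)\,\mathbf 1\big(|\omega(\xi)+\omega(h-\xi)-\alpha|\le\delta\big)\lesssim\delta^{1/2}$;
- (b) $N^{-1}\sum_\xi\omega(\xi)\,\mathbf 1\big(|\omega(\xi)-\omega(h-\xi)-\alpha|\le\delta\big)\lesssim\min(1,\delta/|h|)$;
- (c) $N^{-2}\sum_{k_1+k_2+k_3=h}\omega_1\omega_2\omega_3\,\mathbf 1\big(|\sum_j\zeta_j\omega_j-\alpha|\le\delta\big)\lesssim\delta\log(2/\delta)$.

*The corresponding integrals satisfy these bounds for all $0<\delta\le1$.*

*Proof.* Since $\omega$ is Lipschitz, it suffices to treat the integrals.

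The points $0$ and $h$ cut $\mathbb T$ into arcs of length $l\le1-|h|$. Parametrize an arc by $|u|\le l/2$. The sum and difference in (a) and (b) are
$$f_+=4\sin(\pi l/2)\cos\pi u,\qquad f_-=4\cos(\pi l/2)\sin\pi u,$$
and $\omega(\xi)\le f_+$. With $A=4\sin(\pi l/2)$, the set in (a) has measure $O((\delta/A)^{1/2})$ and the weight is at most $A$. This proves (a). The inequality $f_-'\gtrsim|h|\,\omega(\xi)$ proves (b).

If two signs in (c) differ, apply (b) to that pair and integrate over its gap. Otherwise consider $f=\sum\omega_j$ on each convex polygon $\{0<k_j<1,\ \sum k_j={\rm const}\}$. It is concave, and $-\partial_e^2f\gtrsim\omega_1\omega_2\omega_3$ in every unit direction $e$. Thus $\omega_1\omega_2\omega_3/|\nabla f|$ is at most a constant times the curvature of the level curve. That curve is convex, so its total curvature is at most $2\pi$. The coarea formula gives the bound $O(\delta)$. ∎

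For $0\le\mu\le4$ put
$$g_\mu(y)=\Big(1+\frac{\mu}{\big||y|-\mu\big|+1/W}\Big)^{1/2}.$$

**Lemma 4 (time integration).** *Let $A\ge0$ be a function of the labelling. Let $L_i(\alpha)$ be signed sums of the coordinates $\alpha_v$ over disjoint sets of vertices. Suppose that for every $\alpha\in\mathbb R^m$,*
$$\sum A\prod_v\mathbf 1(|\Omega_v-\alpha_v|\le1/W)\le B\prod_ig_{\mu_i}(L_i(\alpha)).$$
*Then $\sum A|I|\lessapprox T^mB$.*

*Proof.* Consider one family, and put $E_0=0$ and $E_j=\Omega_1+\dots+\Omega_j$. The Laplace transform of $I$ in $t$ is $\prod_{j=0}^m(z+isE_j)^{-1}$. Invert it on ${\rm Re}\,z=1/T$ and divide this line according to the nearest pole. This gives
$$|I|\lessapprox T^m\sum_{j_0=0}^m\ \prod_{j\ne j_0}\big(1+W|E_j-E_{j_0}|\big)^{-1}.$$

Fix $j_0$ and set $y_{j_0}=0$. Let the other $y_j$ be independent random variables with density proportional to $W/(1+W|y|)$ on $[-9m,9m]$. The product above is $\lessapprox$ the probability that $|y_j-(E_j-E_{j_0})|\le1/(2W)$ for all $j$. On this event, $\alpha_j=y_j-y_{j-1}$ satisfies $|\alpha_j-\Omega_j|\le1/W$. For two families, use independent sets of variables.

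It remains to bound $\mathbb E_y\prod_ig_{\mu_i}(L_i)$. Each $y_j$ occurs in at most two of the $L_i$. For functions of independent variables with this property, Finner's inequality [F] gives $\mathbb E\prod g_i\le\prod(\mathbb Eg_i^2)^{1/2}$.

Now $g_\mu(L)^2\le3$ unless $|L|\ge\mu/2>0$. In that case some $y_j$ that has a nonzero integer coefficient in $L$ satisfies $|y_j|\gtrsim\mu$. Its density there is $O(1/\mu)$. Integrating first in this variable gives $\mathbb Eg_\mu(L)^2\lesssim\log N$. ∎

## 4. Proof of Proposition 1

Fix a diagram. We divide its labellings into $\lessapprox1$ classes and estimate each nonempty class.

### Step 1. Splitting vertices

Fix all signs. In each knot, fix which legs carry $\xi$ and which carry $-\xi$, and replace the knot by edges matching the two sets. This only drops constraints on the momenta. The words up, down and tadpole continue to refer to the original diagram.

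To *split* a vertex is to replace it by two nodes of degree two, its *halves*. Their gaps are $h_v$ and $-h_v$. Split every vertex that has a splitting with $|h_v|\le W^{-1/2}$, using a splitting with minimal $|h_v|$. These choices are fixed on the class.

Call the resulting connected components *clusters*. All degrees are even, so clusters have no bridges. Apply the following operations as long as possible.

1. If splitting an unsplit vertex would disconnect its cluster, split it in that way.
2. If two edges from the same knot lie in different clusters, exchange their legs of momentum $-\xi$. Since neither edge is a bridge, this merges the two clusters.

The process stops, because operation 1 occurs at most $m$ times and operation 2 lowers the number of clusters. The gaps of the halves in any cluster sum to zero. Hence each gap created by operation 1 is a signed sum of earlier gaps. At the end:

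- Every split vertex has $|h_v|\lesssim W^{-1/2}$.
- Every pair of legs at an unsplit vertex has $|\text{gap}|>W^{-1/2}$.
- Each knot lies in one cluster.
- A cluster containing an unsplit vertex has no loop and no cut vertex once its nodes of degree two are suppressed. Indeed, by parity either would allow operation 1.

For each split vertex, fix $\eta_v\in\{2^j/W:j\ge0\}$ with $\eta_v\le\max(|h_v|,1/W)<2\eta_v$. Put $z_v=W^{1/2}\eta_v\lesssim1$.

A split vertex is *slow* or *fast* if both its halves are, and *mixed* otherwise. A half is a *top* if it has no up leg and a *bottom* if it has two. Every vertex has an up leg, so it has at most one top.

Let $\mathsf g$ be the number of tadpoles plus the number of split vertices whose up legs form exactly one or two slow bottoms. By (2.3), Lemma 2 and (1.3),
$$\Big|\mathcal C\prod_vS_v\Big|\lesssim W^{-\mathsf g/2}.$$

### Step 2. Counting labellings

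Fix $\alpha\in\mathbb R^m$ and impose $|\Omega_v-\alpha_v|\le1/W$ for every $v$. Put $R=NW^{-1/2}$. Each edge not at the root carries the weight $\omega$ of its momentum. The two root edges together carry $\omega(k)$, which we keep in reserve.

*Inside a cluster.* Suppose that all gaps $h_v$ and the momentum of one *base edge* of the cluster are fixed. In the root cluster, the base edge is a root edge. If the cluster has $r$ unsplit vertices, we claim that the weighted sum over its other momenta is $\lessapprox R^r$.

This is clear for $r=0$. Otherwise suppress the nodes of degree two, which shift momenta by known amounts. A graph without loops or cut vertices has an $st$-numbering [LEC]. This is an ordering in which the ends of a prescribed edge come first and last, and every other vertex has neighbours both before and after it. Use the base edge, and label the vertices in this order.

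Every vertex but the last then has $j\in\{1,2,3\}$ unknown legs. By Lemma 3 and momentum conservation, summing over them costs $\lessapprox R^{j-1}$. For a slow pair this uses $|\text{gap}|>W^{-1/2}$. The exponents add up to $(2r-1)-(r-1)=r$, which proves the claim.

*The gaps.* Let $\mathcal G$ be the connected multigraph whose nodes are the clusters and whose links are the split vertices. Choose a spanning tree $\mathcal T$ greedily, in order of decreasing $\eta_v$. A gap outside $\mathcal T$ has $O(N\eta_v)=O(Rz_v)$ possible values. These gaps determine those in $\mathcal T$, since gaps sum to zero in each cluster.

*The base momenta.* Call a non-root cluster *anchored* if it contains the fast half of a mixed vertex and is not joined to the root cluster by a path of fast vertices in $\mathcal G$.

For each anchored cluster choose such a mixed vertex $v$. A momentum $\xi$ at its fast half satisfies $|2\omega(\xi)-|\alpha_v||\lesssim W^{-1/2}$. The only critical value of $2\omega$ is its nondegenerate maximum $4$. Hence there are $O(R\,g_4(\alpha_v))$ choices of $\xi$.

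Now identify the root cluster and all anchored clusters in $\mathcal G$. Choose a spanning tree $\mathcal T'$ of the quotient greedily, taking fast vertices first and then the others in order of decreasing $\eta_v$. Label the root and anchored clusters first, and then proceed outward along $\mathcal T'$.

When we reach a new cluster through $v$, one half of $v$ is already labelled. Take the base edge at the other half. By Lemma 3(a) and (b), its weighted sum costs $O(R)$ if $v$ is fast and $O(R/z_v)$ otherwise.

The powers of $R$ in these three counts add up to $m$. Therefore the sum (2.2) over the class, with absolute values and with $I$ replaced by the constraints on the $\Omega_v$, is
$$\lessapprox\ \omega(k)\,W^{-m/2}\,\mathcal L\prod_{\rm anchored}g_4(\alpha_v),\qquad \mathcal L=W^{-\mathsf g/2}\prod_{\substack{v\ {\rm split}\\ v\notin\mathcal T}}z_v\prod_{\substack{v\in\mathcal T'\\ v\ \text{not fast}}}z_v^{-1}.\tag{4.1}$$

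### Step 3. The loss at each scale

A *scale* is a number $\eta=2^j/W$ in $(1/W,W^{-1/2}]$. There are $\frac12\log_2W+O(1)$ scales. At scale $\eta$, a vertex is *open* if it is split and $\eta_v<\eta$. All other vertices are *closed*.

Rejoin the halves of the closed split vertices, and call the resulting components *pieces*. Rejoin also the halves of the fast vertices, and call those components *groups*. A group is *free* if it contains neither the root nor an anchored cluster. A free group contains no fast half of a mixed vertex.

Let $\mathsf p$, $\mathsf f$ and $\mathsf o$ be the numbers of non-root pieces, free groups and open vertices. By the greedy construction, $\mathcal T$ contains exactly $\mathsf p$ open vertices, and $\mathcal T'$ contains exactly $\mathsf f$ open vertices that are not fast. Also $z_v\asymp2^{-\#\{\eta:\ v\text{ is open at }\eta\}}$. Hence
$$\mathcal L\asymp\prod_\eta2^{d(\eta)},\qquad d(\eta)=\mathsf p+\mathsf f-\mathsf o-\mathsf g.\tag{4.2}$$

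To bound $d(\eta)$, put one token on every open vertex and one on each object counted by $\mathsf g$. We assign distinct tokens to pieces and groups.

**(A)** *A non-root piece contains, for each family that it meets, a top of an open vertex of that family.*

Take the latest vertex of the family that meets the piece. None of its legs in the piece is up, because such a leg would lead to a later vertex or to the root. So the vertex is open and meets the piece in a top.

Assign to each non-root piece the token of one such vertex. These tokens are distinct, since a vertex has at most one top.

**(B)** *Every free group without closed vertices receives a further token. In case (I), so does the root group if it contains no closed vertex and no fast half of a mixed vertex.*

If the group contains a top whose token was not used in (A), take that token. If it contains a tadpole, take the tadpole's token. Suppose it contains neither.

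Call a down leg *loose* if it is not the partner of an up leg. In a piece without closed vertices, the number of loose legs is
$$2\,(\#\text{tops}+\#\text{roots}-\#\text{bottoms}).$$
A knot supplies at least four loose legs to one piece, so it would force an unused top. An edge between different families would also force an unused top, by (A). Thus the group has no loose legs.

Choose a family meeting the group, and let $v$ be its earliest vertex with a half in the group. A down leg of $v$ in the group would lead to an earlier vertex. So every half of $v$ in the group is a bottom. Fix one such bottom and consider the other half of $v$.

- If it has exactly one up leg, take the token of $v$. No other piece or group uses this token.
- If it is a top, it lies outside the group, so $v$ is not fast. The group has no fast half of a mixed vertex, so our bottom is slow. Then $v$ is counted by $\mathsf g$, and we take that token.
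- If it is a bottom, take the token of $v$. If two different groups ask for this token, then $v$ is neither fast nor mixed. It is therefore counted by $\mathsf g$ and has a second token.

This proves (B). Let $\mathsf b$ be the number of free groups that contain a closed vertex. We have shown that $d(\eta)\le\mathsf b$.

**(C)** *At all but $O(1)$ scales, no piece contains exactly one closed vertex.*

Suppose that $v$ is the only closed vertex of a piece. A path leaving $v$ returns to it through nodes of degree two. So $v$ has a splitting with gap at most $2m\eta$ in absolute value. If $2m\eta\le W^{-1/2}$, then $v$ was split initially along a minimal gap, and $\eta\le\eta_v\le2m\eta$. Only $O(1)$ scales satisfy this for some $v$, and only $O(1)$ satisfy $2m\eta>W^{-1/2}$.

The exceptional scales change (4.2) by a bounded factor. At any other scale, each of the $\mathsf b$ groups contains two closed vertices and the top of an open vertex. These vertices are all distinct, so
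$$d(\eta)\le\mathsf b\le\lfloor m/3\rfloor .$$
Thus $\mathcal L\lesssim W^{m/6}$. Now (4.1) and Lemma 4 bound the diagram by $\lessapprox T^mW^{-m/3}$. This proves (II).

### Step 4. The gain at the root in case (I)

At a non-exceptional scale there are three possibilities.

1. The root group contains a closed vertex. It then contains two, so $3\mathsf b+2\le m$.
2. It contains no closed vertex and no fast half of a mixed vertex. Then (B) gives $d(\eta)\le\mathsf b-1$.
3. It contains no closed vertex, but contains the fast half of a mixed vertex.

Since $\lfloor m/3\rfloor-1\le\lfloor(m-2)/3\rfloor$, it suffices to gain a factor $1/2$ for each scale of the third kind.

Let $\eta_*$ be the smallest such scale and let $v$ be the corresponding mixed vertex. At this scale, the pieces in the root group are single clusters. Each is a cycle along which $\omega$ is constant up to $O(\eta_*)$.

Take a simple path of fast vertices $v_1,\dots,v_j$ from the root cluster to the cluster containing the fast half of $v$. The path may be empty. Let $\nu_0=\omega(k),\nu_1,\dots,\nu_j$ be values of $\omega$ on the successive clusters. Then
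$$\Omega_{v_i}=\pm2\nu_{i-1}\pm2\nu_i+O(\eta_*),\qquad \Omega_v=\pm2\nu_j+O(\eta_*),$$
with signs fixed on the class.

Consequently, a signed sum $L(\alpha)$ of $\alpha_{v_1},\dots,\alpha_{v_j},\alpha_v$ equals $2\omega(k)+O(\eta_*)$ whenever the constraints on the $\Omega$'s can be met. It follows that
$$\omega(k)\lesssim\eta_*^{1/2}g_{2\omega(k)}(L(\alpha))\le W^{1/2}\eta_*\,g_{2\omega(k)}(L(\alpha)).$$
Insert this in (4.1). Up to a constant, $W^{1/2}\eta_*$ supplies a factor $1/2$ for every scale $\eta\ge\eta_*$. None of the vertices in $L$ was used for anchoring, so Lemma 4 applies. This proves (I). ∎

## 5. From the expansion to the solution

**Proposition 5.** *There is $M_0=M_0(\epsilon)$ such that, for $F=w_k^\zeta w_{-k}^{\zeta'}$,*
$$\mathbb EF(w(T))=\sum_{m\le M_0}\beta^m\,\mathbb EF^{(m)}(T)+O(N^{-10}).$$

*Proof.* Use real canonical coordinates with the Euclidean norm. The equation is $\dot w=\beta X(t,w)$, where $X=J\nabla V$ and $J$ is the symplectic matrix. The field $X$ is the sum of a linear and a cubic map. Their norms, and those of their time derivatives, are bounded independently of $N$.

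Let $D$ denote differentiation in $w(0)$. By induction on $m$, for $t\le T$ and $K\ge0$,
$$|\partial_t^Kw^{(m)}|+|\partial_t^KDw^{(m)}|\le C_{m,K}T^m(1+|w(0)|)^{2m+1}.\tag{5.1}$$

*Derivatives of the iterates.* By (II), $\beta^{2m}\mathbb E|w^{(m)}(t)|^2\lessapprox N\rho^{2m}$. We claim the same bound for the Hilbert–Schmidt norm of $Dw^{(m)}$.

The proof of (II) used $s=1+O(\beta)$ and $\sigma=N^{-1}\sum\omega n$, but not the exact relation between $s$ and $\sigma$. Keep $s$ fixed. Add to each $a_k(0)$ an independent complex Gaussian of variance $\mu$, and change $n$ and $\sigma$ accordingly. Then $\mathbb E\|Dw^{(m)}(t)\|_{\rm HS}^2$ is a polynomial in $\mu$ whose degree is bounded in terms of $m$.

Hermite expansion shows that $\mathbb E|\nabla f|^2\le(\deg f)\,\mathbb E|f|^2$ for a polynomial $f$ in standard real Gaussians. Applied conditionally on the original data, this and (II) give the claim for $1\le\mu\le2$. Equivalence of norms on polynomials of bounded degree then gives it for $\mu=0$.

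*Uniformity in time.* Put $\rho_0=N^{-\epsilon/2}$ and
$$Z_m=\sup_{t\le T}\beta^m\big(|w^{(m)}|+|Dw^{(m)}|\big).$$
Divide $[0,T]$ into $O(N^{9/4})$ intervals of length at most $1/N$, and interpolate at $K$ equally spaced points in each. The interpolation error is $O(N^{-K})$ times the right side of (5.1). Taking $K$ large in terms of $m$ gives
$$\|Z_m\|_{L^2}\lesssim N^2\rho_0^m.\tag{5.2}$$

Choose $M_0$ with $\rho_0^{M_0}\le N^{-20}$. We will next choose $A$ large, and then $M\ge M_0$ large. Put $B=N^{A+2}$. The event
$$\mathcal E=\{Z_m\le B\rho_0^m\text{ for all }m\le M\}$$
has probability $1-O(N^{-2A})$.

*Stability on $\mathcal E$.* Let $u=\sum_{m\le M}\beta^mw^{(m)}$, $Y=Du$ and $\delta=B^3\rho_0^M$. Then $|u|+|Y|\lesssim B$, and the recursion for the iterates gives
$$\dot u=\beta X(t,u)+O(\delta),\qquad \dot Y=\beta X'(t,u)Y+O(\delta),\qquad Y(0)={\rm Id}.$$
Since $X'=J\nabla^2V$, we obtain $Y^{\mathsf T}JY=J+O(TB\delta)$. For large $M$, the matrix $Y$ is therefore invertible, with $|Y^{-1}|\lesssim B$.

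Write $w=u+Ye$, so that $e(0)=0$. As long as $|e|\le1$, Taylor's formula gives
$$|\dot e|\lesssim B\,(B^3|e|^2+\delta).$$
If $T^2B^5\delta\ll1$, continuity gives $|e|\lesssim TB\delta$ on $[0,T]$. Hence $|w-u|\le N^{-18}$ on $\mathcal E$ once $M$ is large.

*The exceptional event.* Let $u_0=\sum_{m\le M_0}\beta^mw^{(m)}$. Conservation of $H$ and $\omega\gtrsim1/N$ give $|w|^2\lesssim N(1+|w(0)|)^4$. Together with (5.1), this bounds the $L^4$ norms of $w$ and $u_0$ by a power of $N$ that depends only on $M_0$. For large $A$, Hölder's inequality gives $\|(w-u_0)\mathbf 1_{\mathcal E^c}\|_{L^2}\lesssim N^{-18}$.

By (5.2), also $\|u-u_0\|_{L^2}\lesssim N^{-18}$. Thus $\|w-u_0\|_{L^2}\lesssim N^{-18}$. Expand $F(u_0)$ and use (5.2) and Cauchy–Schwarz to discard the products of total order greater than $M_0$. ∎

## 6. The first two orders

From now on $\theta>0$ denotes a small constant that may decrease from line to line. Let
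$$D_\tau(y)=\frac{2\sin^2(\tau y/2)}{\pi\tau y^2},\qquad \int D_\tau=1 .$$
With $n_j=n(\zeta_jk_j)$ and $\omega=\omega(k)$, put
$$P=n_1n_2n_3-n(k)(\zeta_1n_2n_3+\zeta_2n_1n_3+\zeta_3n_1n_2),\qquad \Omega=\sum_{j=1}^3\zeta_j\omega_j-\omega,$$
$$\Sigma(\tau)=\frac{\omega}{N^2}\sum_{\zeta_1,\zeta_2,\zeta_3}\ \sum_{k_1+k_2+k_3=k}\omega_1\omega_2\omega_3\,P\,D_\tau(\Omega).$$

**Lemma 6.** *For $F=w_k^+w_{-k}^{\zeta'}$,*
$$\mathbb EF^{(1)}(T)=O(N^{-\theta}\beta T),\qquad \mathbb EF^{(2)}(T)=\mathbf 1_{\zeta'=-}\frac{3\pi T}{4s^5}\Sigma(sT)+O(N^{-\theta}T).$$

*Proof.* Write $[y]=\min(T,1/|y|)$. We use the following consequence of dyadic summation. Suppose that a normalized weighted count of $\{|y|\le\delta\}$ is $\lessapprox\delta^a$ for all $\delta\ge1/N$, where $0<a\le1$. Then the corresponding average of $[y]$ is $\lessapprox TW^{-a}$.

**Order one.** A diagram with a knot has $O(1)$ labellings. It contributes $O(T/N)$, which suffices because $\gamma<1$.

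Otherwise both root legs are joined to the vertex, which also has a tadpole of momentum $\xi$. The tadpole gives a factor $O(\beta)$. If the up pair is slow, Lemma 2 gives a second such factor. If it is fast, then $\Omega_1$ is $\pm2\omega$ or $\pm2\omega\pm2\omega(\xi)$. Using $|I|\lesssim[\Omega_1]$, the weight $\omega$ and Lemma 3(a), we obtain the bound $\lessapprox\beta TW^{-1/2}$.

**Order two.** Let vertex 1 be the later vertex. Integrating in $t_2$, and integrating by parts along $(1,1)$, give respectively
$$|I|\lesssim T[\Omega_2],\qquad |\Omega_1+\Omega_2|\,|I|\lesssim[\Omega_1]+[\Omega_2].\tag{6.1}$$
By (1.3), each of
$$\beta T^2W^{-1/2},\qquad T^2N^{-1}W^{-1/3},\qquad T/W$$
is $O(N^{-\theta}T)$. Call a contribution *negligible* if it is $\lessapprox$ their sum.

*Tadpoles and no knot.* Two tadpoles give $O(\beta^2T^2)$. If there is only one tadpole, it is at vertex 2, whose up legs carry a free pair of momenta $\pm\xi$. A slow pair gives $O(\beta^2T^2)$ by Lemma 2. A fast pair gives $\lessapprox\beta T^2W^{-1/2}$ by Lemma 3(a) and (6.1). All these terms are negligible.

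*Diagrams with a knot.* There is one knot and there are at most four blocks, two of which contain root legs. If an edge joins the vertices, conservation at vertex 2 determines its momentum from the others. If there is no such edge, vertex 2 has an odd number of legs in the knot, and conservation leaves $O(1)$ choices for the knot's momentum. In either case there are $O(N)$ labellings, so the diagram is $O(T^2/N)$.

We may therefore discard every term with an additional factor $\beta$. Thus we may assume that there is no tadpole, and set $s_-=0$ in the cumulants. Every edge now has opposite signs, and the knot consists of equal numbers of legs $(\xi,+)$ and $(-\xi,-)$.

If $\zeta'=+$, then $|\Omega_1+\Omega_2|=2\omega$, and (6.1) gives $O(T/N)$. Let $\zeta'=-$. If both root legs are joined by edges to vertex 1, then $S_1=O(\beta)$. Otherwise, if vertex 2 has only one up leg, there are $O(1)$ labellings. Both cases are negligible. There remain two cases in which vertex 2 has two up legs and two legs in the knot.

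- The knot contains a root leg. Then the up pair of vertex 2 has gap $h\in\{0,\pm2k\}$. If this pair is slow and $|h|\le W^{-1/2}$, use Lemma 2. Otherwise use Lemma 3(a) or (b) and (6.1). The result is $\lessapprox T^2N^{-1}W^{-1/2}$.

- One up leg of vertex 2 goes to the root. If its two knot legs have opposite signs, their gap is zero. Then either $S_2=O(\beta)$ or $|\Omega_2|=2\omega$, and the term is negligible. If they have equal signs, then $\pm\Omega_2=f(\xi)\pm\omega$, where $f(\xi)=2\omega(\xi)\pm\omega(2\xi\pm k)$. On each of $O(1)$ intervals, $f=4\sin\pi\xi\pm2\sin(2\pi\xi+\varphi)$ for a constant $\varphi$, and $|f'|+|f''|+|f'''|\gtrsim1$. So $|\Omega_2|\le\delta$ on a set of measure $O(\delta^{1/3})$. The result is $\lessapprox T^2N^{-1}W^{-1/3}$.

*No knot and no tadpole.* Each vertex is joined to one root leg, and three edges join the two vertices. By Lemma 3(c) and (6.1), dropping the $O(\beta)$ terms in (2.1) costs $\lessapprox\beta T^2/W$. If $\zeta'=+$, the second bound in (6.1) then gives $\lessapprox T/W$.

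Let $\zeta'=-$. For each of the two ways of assigning the root legs to the vertices, there are $4\cdot4\cdot3!=96$ diagrams. In each, $S_1S_2=P$ and $\Omega_1=-\Omega_2=\pm\Omega$. The two time integrals are complex conjugates, with sum $2\pi Ts^{-1}D_{sT}(\Omega)$. The total is
$$\frac{96}{(16s^2)^2}\cdot\frac{2\pi T}{s}\,\Sigma(sT)=\frac{3\pi T}{4s^5}\Sigma(sT).\qquad∎$$

## 7. The lattice sum

We use van der Corput's theorem [K, Chapter 2]. If $f\in C^2$ satisfies $|f'|\le1$ and $|f''|\ge1/R$ on an interval, with $R\ge1$, then $\sum_j(f(j)-\lfloor f(j)\rfloor-\frac12)=O(R^{2/3})$, where $j$ runs over the integers in that interval.

It has the following standard consequence, obtained by cutting the boundary into graphs of slope at most one and counting by rows or columns. Let $\mathcal D$ be convex, with $C^2$ boundary of curvature at least $1/R$. Let $Q$ be an axis-parallel rectangle with half-integer vertices. Then
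$$\#(\mathcal D\cap Q\cap\mathbb Z^2)=|\mathcal D\cap Q|+O(R^{2/3}).\tag{7.1}$$

**Lemma 7.** *Uniformly for $k\in\Lambda$ and $N^\epsilon\le\tau\le2N^{5/4}$,*
$$\Sigma(\tau)=\tfrac{16}3\mathcal K(n)(k)+O(N^{-\theta}).$$

*Proof.* Take $0<k<1$. Encode $(k_j,\zeta_j)$ by the point $x_j\in\mathbb R/2\mathbb Z$ with $x_j\equiv k_j\pmod1$ and $2\sin\pi x_j=\zeta_j\omega_j$. The sum then runs over $(x_1,x_2)$ in a grid of mesh $1/N$, on the two sheets
$$x_3=\phi-x_1-x_2,\qquad \phi\in\{k,k+1\}.$$
The amplitude $A=\omega_1\omega_2\omega_3P$ is uniformly Lipschitz on each sheet. Put $u_j=(\phi-x_j)/2$, so that $u_1+u_2+u_3=\phi$. A trigonometric identity gives
$$\Omega=\Pi+2\sin\pi\phi-\omega,\qquad \Pi=8\prod_{j=1}^3\sin\pi u_j .$$

**The sheet $\phi=k$.** Here $\Omega=\Pi$. Its zeros $u_j\in\mathbb Z$ are the trivial resonances, on which $A=0$. Hence $|A|\lesssim|\Pi|^{1/3}$.

One of the three sines has modulus at least $\omega/6$. Using the other two $u_j$ as coordinates, we obtain
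$$\omega N^{-2}\#\{|\Pi|\le\delta\}\lessapprox\delta+1/N .$$
Dyadic summation bounds this sheet by $\lessapprox\tau^{-1/3}(1+\tau/N)$, which is $O(N^{-\theta})$.

**The sheet $\phi=k+1$.** Here $\Omega=\Pi-2\omega$. The set $\{\Pi>0\}$ is the convex hexagon $\{0<u_j<1\}$. On it $\log\Pi$ is uniformly strictly concave, and
$$\max\Pi=8\sin^3(\pi\phi/3)\ge3\sqrt3>5 .$$
For $0<y<\max\Pi$, the level curve $\Gamma_y=\{\Pi=y\}$ is therefore convex, with curvature $\gtrsim y/|\nabla\Pi|\gtrsim y$. Its total curvature is $2\pi$, and concavity bounds $|\nabla\log\Pi|$ from below when $y\le5$. Thus
$$\int_{\Gamma_y}\frac{d\ell}{|\nabla\Pi|}\lesssim\frac1y,\qquad |\nabla\Pi|\gtrsim y\ \text{ on }\Gamma_y\text{ for }y\le5.\tag{7.2}$$

We first replace the sum by
$$\mathcal J(\tau)=\omega\int A\,D_\tau(\Pi-2\omega)\,dx_1dx_2 .$$
Where $\Pi<\omega$ we have $|\Omega|>\omega\gtrsim1/N$. By Lemma 3(c), this region contributes $\lessapprox1/\tau$ to both the sum and the integral.

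For the remaining region, apply (7.1) to the sets $\{\Pi\ge y\}$, $y\ge\omega$, dilated by $N$. The function $\mathbf 1_{y\ge\omega}D_\tau(y-2\omega)$ has total variation $O(\tau)$. So on any rectangle made of grid cells, the normalized sum and the integral of $\omega\mathbf 1_{\Pi\ge\omega}D_\tau(\Pi-2\omega)$ differ by
$$O\big(\omega\,\tau N^{-2}(N/\omega)^{2/3}\big)=O(N^{-1/12}).$$
By (7.2), both are $O(1)$ on the whole sheet. Replace $A$ by a constant on each of $O(N^{1/18})$ rectangles of diameter $O(N^{-1/36})$. It follows that the sum on this sheet is $\mathcal J(\tau)+O(N^{-\theta})$.

It remains to evaluate $\mathcal J$. Let $\Phi(y)=\int_{\Gamma_y}A\,d\ell/|\nabla\Pi|$. On $[\omega,5]$ this function is $O(1/\omega)$. Its Lipschitz constant there is $O(\omega^{-3})$, by (7.2) and the divergence theorem applied to $A\nabla\Pi/|\nabla\Pi|^2$. Hence, for all $\tau'\ge2$,
$$|\mathcal J(\tau')-\omega\Phi(2\omega)|\lesssim\omega^{-2}\,\frac{\log\tau'}{\tau'}.\tag{7.3}$$
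This suffices if $\omega\ge\tau^{-1/4}$.

For smaller $\omega$, Lemma 3(c) gives $|\mathcal J(\tau')|\lesssim\omega\log\tau'$. Use this with $\tau'=\tau$, and together with (7.3) with $\tau'=2+\omega^{-4}$. Both $\mathcal J(\tau)$ and $\omega\Phi(2\omega)$ are then $\lessapprox\tau^{-1/4}$ in absolute value.

Finally, $\omega$ is strictly subadditive on nonzero momenta, so resonances occur only for the three permutations of the signs $(+,+,-)$. After reflecting the momentum with negative sign, each contributes $\frac{16}9\mathcal K(n)(k)$ to $\omega\Phi(2\omega)$. ∎

## 8. Proof of the Theorem

Since $\rho^3=\kappa^3W^{1/2}$ and $\kappa^2=\beta^2T\cdot T/W$, estimate (I) and (1.3) give, for $3\le m\le M_0$,
$$\beta^m|\mathbb EF^{(m)}(T)|\lessapprox\kappa^2\max(\kappa,\rho^3)\le N^{-\epsilon/2}\beta^2T .$$
At time zero,
$$\mathbb E|b_k|^2=n(k)+O(\beta^2),\qquad \mathbb E\,b_kb_{-k}=s_+s_-\big(n(k)+n(-k)\big).$$
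Proposition 5 and Lemmas 6 and 7 therefore give
$$\mathbb E|b_k(T)|^2=n(k)+4\pi\beta^2T\,\mathcal K(n)(k)+O(N^{-\theta}\beta^2T),$$
$$\mathbb E\,b_k(T)b_{-k}(T)=s_+s_-\big(n(k)+n(-k)\big)e^{-2is\omega(k)T}+O(N^{-\theta}\beta^2T).$$
Substitute $c_k=s_+b_k-s_-\bar b_{-k}$, and use $s_+s_-=\frac34\beta\sigma+O(\beta^2)$ and $T\ge N^\epsilon$. This yields (1.1) and (1.2). ∎
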